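\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Ca}{\mathscr C^0_{\mathrm a}(X)}
\newcommand{\dn}{\,\nu(\mathrm d\omega)}
\newcommand{\ol}{\overline}

\title{Equidistribution at almost every place of an adelic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an equidistribution theorem for small subvarieties over a proper adelic curve which needs neither genericity nor averaging over the places. After extraction, a small sequence lies in a canonical sequence of small subvarieties of bounded degree, and the two sequences of local measures are asymptotic in $L^1$ with respect to the place. For generic sequences, we obtain the theorem of Chen and Moriwaki for nef and big line bundles, under a hypothesis in positive dimension which we show cannot be omitted. In the presence of Archimedean places, we determine exactly when the convergence holds without averaging.
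\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Szpiro, Ullmo and Zhang \cite{SUZ} describes the Galois orbits of a generic sequence of algebraic points whose heights tend to the height of the ambient variety. It has been extended to finitely generated fields \cite{Mor}, to sequences of subvarieties \cite{BI,Aut}, to non-Archimedean places \cite{CL} and to semi-positive metrics \cite{Yuan}. Chen and Moriwaki \cite{CM4} treated semi-ample and big line bundles over an arbitrary proper adelic curve, and conjectured that nef and big is enough \cite[Remark 2.15]{CM4}. We refer to \cite{Luo,BC} for later results on big line bundles and on quasi-projective varieties, and to \cite{Sed} for logarithmic test functions. Over number fields, Balla\"y and Sombra \cite{BS} have weakened the smallness condition, and Yap \cite{Yap} has obtained rates for canonical heights.

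These theorems concern generic sequences, and over a general adelic curve they only describe an average over the places. For finitely generated fields, Guo, Shang, Yang and Yuan \cite{GSYY} proved equidistribution at a class of non-Archimedean valuations. They also constructed a small generic sequence over $\mathbb Q(t)$ which equidistributes at no Archimedean place. The purpose of this article is to describe what happens at almost every place, for an arbitrary small sequence.

Let $S=(K,(\Omega,\mathcal A,\nu),\phi)$ be a proper adelic curve with $K$ countable and perfect, and let $X$ be an integral projective $K$-scheme of dimension $d\geqslant1$. A \emph{subvariety} is an integral closed subscheme. Let $\ol L$ be a relatively nef adelic line bundle on $X$. To a subvariety $Y$ of dimension $k$ with $\deg_L(Y)>0$ one attaches a height and local probability measures
\[h_{\ol L}(Y)=\frac{(\ol L|_Y^{k+1})_S}{(k+1)\deg_L(Y)},\qquad
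\delta_{\ol L,Y,\omega}=\frac{c_1(\ol L|_Y)_\omega^k}{\deg_L(Y)}\quad(\omega\in\Omega).\]
The test functions form the space $\Ca$ of measurable and dominated families $f=(f_\omega)_{\omega\in\Omega}$ of continuous functions on the spaces $X_\omega^{\an}$. The conclusion of \cite[Theorem 1.1]{CM4} is that
\begin{equation}\label{weak}
\lim_{n\to\infty}\int_{\Omega'}\big(\delta_{\ol L,Y_n,\omega}(f_\omega)-\delta_{\ol L,X,\omega}(f_\omega)\big)\dn=0
\quad(f\in\Ca,\ \Omega'\in\mathcal A).
\end{equation}

The integral may hide a great deal of cancellation. Take $K=\mathbb Q(\mu_\infty)$, the Weil height on $\mathbb P^2$, and the closed points $Y_n=(1:\zeta_n:2^{1/n})$, where $\zeta_n$ has order $n$. This sequence is generic and small, so \eqref{weak} holds. But at each Archimedean place, $Y_n$ is spread along a single circle in the line $x_1=\zeta_nx_0$. The following notion detects these moving lines.

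\begin{defi}
An \emph{envelope} of a sequence $(Y_n)$ of subvarieties of $X$ is a sequence of subvarieties $Z_n\supseteq Y_n$ of bounded degree with the following property: for every line bundle $M$ on $X$ and all sufficiently large $n$, each global section of $M$ which vanishes on $Y_n$ also vanishes on $Z_n$. We say that $(Y_n)$ is \emph{strongly generic} if the constant sequence $X$ is an envelope.
\end{defi}

Thus $(Y_n)$ is strongly generic when the least degree of a hypersurface over $K$ containing $Y_n$ but not $X$ tends to infinity. Every sequence has a subsequence with an envelope, and the envelope is unique up to finitely many terms (Proposition \ref{exist}). Our main result is as follows.

\begin{theo}\label{main}
Let $\ol L$ be a nef adelic line bundle on $X$. Let $(Y_n)$ be a sequence of subvarieties, none of which lies in the augmented base locus of $L$, such that $h_{\ol L}(Y_n)\to0$. If $(Z_n)$ is an envelope of $(Y_n)$, then $h_{\ol L}(Z_n)\to0$, and for every $f\in\Ca$ one has
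\begin{equation}\label{strong}
\lim_{n\to\infty}\int_\Omega\big|\delta_{\ol L,Y_n,\omega}(f_\omega)-\delta_{\ol L,Z_n,\omega}(f_\omega)\big|\dn=0.
\end{equation}
\end{theo}

The condition on the base locus is empty when $L$ is ample. On any $\sigma$-finite set of places, \eqref{strong} implies that $\delta_{\ol L,Y_n,\omega}-\delta_{\ol L,Z_n,\omega}$ tends weakly to $0$ for almost every $\omega$ along a subsequence (Lemma \ref{ae}). By the example of \cite{GSYY}, passing to a subsequence cannot be avoided.

Recall that $(Y_n)$ is \emph{generic} if each proper closed subset of $X$ contains only finitely many $Y_n$. Write $\Omega_\infty$ for the set of Archimedean places.

\begin{theo}\label{generic}
Let $\ol L$ be relatively nef with $L$ big, and let $(Y_n)$ be a generic sequence such that $h_{\ol L}(Y_n)\to h_{\ol L}(X)$. Assume either that the $Y_n$ are closed points, or that $\ol L$ is nef and $h_{\ol L}(X)=0$.
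\begin{enumerate}[label=\rm(\arabic*)]
\item The convergence \eqref{weak} holds.
\item If $(Y_n)$ is strongly generic, then \eqref{strong} holds with $Z_n=X$. The sequence is automatically strongly generic if $K$ has the Northcott property.
\item Conversely, if $\nu(\Omega_\infty)>0$ and \eqref{strong} holds with $Z_n=X$ for all $f$, then $(Y_n)$ is strongly generic.
\end{enumerate}
\end{theo}

Part (1) is the conjecture of Chen and Moriwaki, with one necessary correction. In positive dimension we keep the positivity hypothesis of \cite{Aut,Yuan} (see \cite[\S5]{GM} for a discussion), whereas \cite[Theorem 1.1]{CM4} is stated without it. Example \ref{counter} shows that the statement then fails for curves in $\mathbb P^2_{\mathbb Q}$. Part (1) overlaps with \cite{Luo,BC}, and the main new points are (2) and (3). Part (2) applies in particular to finitely generated fields over $\mathbb Q$ with a big polarization \cite{Mor}, where it gives equidistribution at almost every complex embedding along a subsequence. We deduce Theorem \ref{generic} from Theorem \ref{approx}, which extends the criterion of Balla\"y and Sombra to adelic curves, with the stronger conclusion.

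The proof does not differentiate a volume function. A small subvariety which satisfies the same equations of degree $m$ as $Z$ yields configurations of points of $Z$ whose Vandermonde determinant is almost maximal at most places. We show that any two such configurations have almost the same distribution, with an error that involves $Z$ only through the growth of its Hilbert function. This lets $Z$ vary. To apply the estimate to $Z$ itself, we must know that $Z$ is small. This follows from the divisibility of a Vandermonde determinant by a large power of the Chow form of $Z$.

Several ingredients have antecedents. Small points are viewed as almost Fekete configurations in \cite{Loo}. The variance formula in \S\ref{sec3} is standard for determinantal processes \cite{Ber}. Berman and Ortega-Cerd\`a \cite[Theorem 17]{BO} bound the off-diagonal mass of a reproducing kernel on a real variety for arbitrary measures; see \cite{Fin} for the complex setting. Our non-Archimedean estimate is a finite analogue of the Siu type inequalities of \cite{Yuan,BGM}. The use of Chow forms is in the spirit of \cite{Mum,DP}. Moving subvarieties of bounded degree also occur in Hultberg's work on uniform Bogomolov statements \cite{Hul}.

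In the second section we recall the results that we use and attach measures to products of subvarieties. The third section contains the concentration estimate, and the fourth bounds the height of an envelope. We prove Theorem \ref{main} in the fifth section and treat generic sequences in the sixth.

\section{Polarized subvarieties}

Throughout the article, Archimedean absolute values extend the usual one on $\mathbb Q$, so that $\nu_\infty:=\nu(\Omega_\infty)$ is finite. Tensor products of line bundles are written additively. We fix an embedding $X\subseteq\mathbb P^r_K$ with coordinates $T_0,\dots,T_r$, and let $\ol A$ be $\mathcal O_X(1)$ with the Fubini--Study metrics. Spaces of global sections carry the supremum norms, and $\widehat\mu$ denotes the slope of an adelic vector bundle \cite{CM1}.

\subsection{Reminder on adelic line bundles}
An adelic line bundle is \emph{relatively ample} if it is ample with semi-positive metrics. It is \emph{relatively nef} if its sum with any relatively ample one is relatively ample. This includes semi-ample line bundles with semi-positive metrics. A difference of relatively ample adelic line bundles is \emph{integrable}. We use the following facts, in which $W$ is an integral projective $K$-scheme.

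\begin{enumerate}[label=\rm(\Alph*),leftmargin=*]
\item \cite[Chapters 3 and 4]{CM2} Let $k=\dim W$, let $\ol M,\ol H_1,\dots,\ol H_k$ be integrable, and let $s$ be a non-zero section of $M$. Then
\[(\ol M\cdot\ol H_1\cdots\ol H_k)_S=(\ol H_1\cdots\ol H_k|_{\operatorname{div}s})_S-\int_\Omega\int_{W_\omega^{\an}}\ln|s|\,c_1(\ol H_1)_\omega\cdots c_1(\ol H_k)_\omega\dn,\]
the inner integral being $\nu$-integrable. If the $\ol H_i$ are relatively nef, the mixed measures are positive of mass $(H_1\cdots H_k)$, and their integrals against an adelic family of continuous functions are $\nu$-integrable \cite[Corollary 2.16]{CM4}.

\item (Projection formula.) Let $p:W\to Y$ be surjective, $k=\dim Y$ and $e=\dim W-k$. Let $\ol G_1,\dots,\ol G_e$ on $W$ and $\ol H,\ol M$ on $Y$ be integrable, and let $c$ be the degree of $G_1\cdots G_e$ on the generic fibre. Then $p_*\big(c_1(p^*\ol H)^k_\omega\prod_ic_1(\ol G_i)_\omega\big)=c\,c_1(\ol H)_\omega^k$ and $(p^*\ol M\cdot p^*\ol H^k\cdot\prod_i\ol G_i)_S=c\,(\ol M\cdot\ol H^k)_S$.

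\item \cite{CM3} \emph{Nef} adelic line bundles are the relatively nef ones of non-negative asymptotic minimal slope. They are stable under sums and pull-backs, and their intersection numbers on any subvariety are non-negative. If $\ol Q$ is nef and $Q$ is ample, then $\liminf_m\widehat\mu_{\min}(H^0(W,mQ))/m\geqslant0$. The bundle $\ol A$ is nef.

\item (Hilbert--Samuel formula \cite[Theorem 4.5.1]{CM3}.) If $\ol Q$ is relatively ample, then $\widehat\mu(H^0(W,mQ))/m\to h_{\ol Q}(W)$.
\end{enumerate}

\subsection{Measures on products}

\begin{defi}
A \emph{polarized subvariety} is a pair $y=(Y,\ol H)$, where $Y$ is a subvariety of some dimension $k$ and $\ol H$ is a nef adelic line bundle on $Y$ with $(H^k)>0$. For $\ol M$ integrable, we put
\[\delta_{y,\omega}=\frac{c_1(\ol H)^k_\omega}{(H^k)},\qquad h_{\ol M}(y)=\frac{(\ol M|_Y\cdot\ol H^k)_S}{(H^k)}.\]
\end{defi}

The number $h_{\ol M}(y)$ is linear in $\ol M$. For a closed point it is the usual height, whatever $\ol H$ is. If $\ol H=\ol L|_Y$, then $h_{\ol L}(y)=(k+1)h_{\ol L}(Y)$.

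\begin{lemm}\label{product}
Let $y_i=(Y_i,\ol H_i)$, $1\leqslant i\leqslant N$, be polarized subvarieties, and let $W$ be an irreducible component of $Y_1\times\dots\times Y_N$. There are probability measures $\mu_\omega$ on $W_\omega^{\an}$, with $i$-th marginal $\delta_{y_i,\omega}$, such that for every integrable $\ol M$ and every non-zero $s\in H^0(W,M^{\boxtimes N})$ the function $\omega\mapsto\mu_\omega(\ln|s|)$ is integrable and
\[\int_\Omega\mu_\omega(\ln|s|)\dn\geqslant-\sum_{i=1}^Nh_{\ol M}(y_i).\]
\end{lemm}
\begin{proof}
Put $k_i=\dim Y_i$. Over $\ol K$, the scheme $W$ is a union of products of components of the $Y_i$. Hence each projection $p_i:W\to Y_i$ is surjective, and $D=(\prod_ip_i^*H_i^{k_i})$ is positive. Set $\mu_\omega=D^{-1}\prod_ic_1(p_i^*\ol H_i)_\omega^{k_i}$. By (B), the marginals are as stated, and the intersection number of $\ol M^{\boxtimes N}$ with $\prod_ip_i^*\ol H_i^{k_i}$ is $D\sum_ih_{\ol M}(y_i)$. Now apply (A). The term supported on $\operatorname{div}s$ is non-negative by (C).
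\end{proof}

\begin{coro}\label{bound}
Let $\ol Q$ and $\ol G$ be integrable and let $b\geqslant1$ be an integer. There is a constant $C$ such that $h_{\ol G}(y)\leqslant b\,h_{\ol Q}(y)+C$ whenever $Y$ is not contained in the stable base locus of $bQ-G$.
\end{coro}
\begin{proof}
Finitely many non-zero sections $s$ of a multiple of $bQ-G$ cut out this locus, and each function $\omega\mapsto\ln\|s\|_\omega$ is integrable. Apply the lemma with $N=1$ to one of them that does not vanish on $Y$.
\end{proof}

\begin{lemm}\label{ae}
Assume that \eqref{strong} holds for every $f\in\Ca$, and let $\Omega'\in\mathcal A$ be $\sigma$-finite. Then every subsequence has a further subsequence along which $\delta_{\ol L,Y_n,\omega}-\delta_{\ol L,Z_n,\omega}\to0$ weakly for almost every $\omega\in\Omega'$.
\end{lemm}
\begin{proof}
Consider the finite products of the functions $\min\{1,|s|/\max_i|T_i|^{\deg s}\}$, where $s$ is a form over $K$. They are countable in number. By the Stone--Weierstrass theorem, they span a dense subspace of $C^0(X_\omega^{\an})$ for every $\omega$. Multiplied by the indicator of a set of finite measure, each of them belongs to $\Ca$. As an $L^1$-convergent sequence has an almost everywhere convergent subsequence, a diagonal argument concludes the proof.
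\end{proof}

\section{Concentration of determinants}\label{sec3}

In this section, a \emph{triple} $(Z,\pi,\ol M)$ consists of an integral projective $K$-scheme $Z$, a morphism $\pi:Z\to X$ and an integrable adelic line bundle $\ol M$ on $Z$ with $N=h^0(Z,M)>0$. For $a\geqslant1$ we put
\[\kappa_a=\frac{h^0(Z,M+a\pi^*A)}{N}-1.\]
A basis $v_1,\dots,v_N$ of $H^0(Z,M)$ gives the section $\det=\det(v_i(x_j))$ of $M^{\boxtimes N}$ on $Z^N$. Let $\mu$ be a probability measure on $(Z^N)^{\an}_\omega$. We write $\ol\mu$ for the image in $X_\omega^{\an}$ of the average of its $N$ marginals, and define its \emph{defect} by
\[\beta(\mu)=\frac1N\big(\ln\sup|\det|-\mu(\ln|\det|)\big)\in[0,+\infty].\]

A tuple $\boldsymbol y=(y_1,\dots,y_N)$ of polarized subvarieties of $Z$ is \emph{independent} if $\det$ does not vanish identically on $Y_1\times\dots\times Y_N$. Since $K$ is perfect, the constant tuple $(y,\dots,y)$ is independent when $H^0(Z,M)\to H^0(Y,M)$ is injective.

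For an independent tuple, apply Lemma \ref{product} to a component on which $\det\ne0$. Hadamard's inequality bounds $\sup|\det|$ by the determinant norm of $v_1\wedge\dots\wedge v_N$, multiplied by $N^{N/2}$ if $\omega\in\Omega_\infty$. We thus obtain measures $\mu_{\boldsymbol y,\omega}$ and an integrable function $\beta_{\boldsymbol y}\geqslant0$ such that $\ol\mu_{\boldsymbol y,\omega}=\frac1N\sum_i\pi_*\delta_{y_i,\omega}$, $\beta(\mu_{\boldsymbol y,\omega})\leqslant\beta_{\boldsymbol y}(\omega)$ almost everywhere, and
\begin{equation}\label{defect}
\int_\Omega\beta_{\boldsymbol y}\,\mathrm d\nu\leqslant\frac1N\sum_{i=1}^Nh_{\ol M}(y_i)-\widehat\mu(H^0(Z,M))+\frac{\nu_\infty}2\ln N.
\end{equation}

\subsection{The local estimate}

\begin{prop}\label{local}
Let $\omega\in\Omega$. There is a dense set of functions $g\in C^0(X_\omega^{\an})$ for each of which there exist $c>0$ and $a\geqslant1$ with the following property. For every triple, all probability measures $\mu,\mu'$ on $(Z^N)_\omega^{\an}$ and every integer $t\geqslant1$,
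\begin{equation}\label{localeq}
|\ol\mu(g)-\ol\mu{}'(g)|\leqslant c\Big(\frac{\beta(\mu)+\beta(\mu')+2}{t}+t\kappa_a\Big).
\end{equation}
\end{prop}
\begin{proof}
By symmetry and integration, it suffices to bound $\Delta=\ol\mu(g)-\ol\mu{}'(g)$ when $\mu$ and $\mu'$ are Dirac masses of finite defects $\beta$ and $\beta'$. Choose a complete extension $F$ of $K_\omega$ over which both points are rational, with $F=\mathbb C$ in the Archimedean case. We get points $x_1,\dots,x_{2N}\in Z(F)$. Enlarging $F$ in the non-Archimedean case, we trivialize $M$ at each $x_i$ by a vector of norm $1$. Evaluation then identifies $H^0(Z,M)\otimes F$ with a subspace $V\subseteq F^{2N}$. We regard $g$ as the vector with entries $g_i=g(\pi(x_i))$. For a set $I$ of $N$ indices, let $\det_I$ be the corresponding minor, and put $w(I)=\sum_{i\in I}w_i$ for $w\in\mathbb R^{2N}$. Every $|\det_I|$ is at most $\sup|\det|$.

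\smallskip
\emph{Archimedean case.} Represent points of $\mathbb P^r(\mathbb C)$ by unit vectors, and use the chordal distance $(1-|\langle\xi,\xi'\rangle|^2)^{1/2}$. The Lipschitz functions are dense, and we may assume by scaling that $g$ is $1$-Lipschitz. Put
\[\theta(\tau)=\ln\sum_I|\det\nolimits_I|^2\mathrm e^{\tau g(I)}\qquad(\tau\in\mathbb R).\]
By the Cauchy--Binet formula, $\theta$ is the logarithm of a Gram determinant. Let $\Pi$ be the orthogonal projection of $\mathbb C^{2N}$ onto $\mathrm e^{\tau g/2}V$. Viewing $g$ as a diagonal matrix and differentiating twice, we find
\[\theta''(\tau)=\operatorname{tr}(\Pi g^2)-\operatorname{tr}(\Pi g\Pi g)=\frac12\sum_{i,j}|\Pi_{ij}|^2(g_i-g_j)^2.\]
Let $\xi_i$ be a unit vector representing $\pi(x_i)$, and let $U_\ell$ be the diagonal matrix of the $\ell$-th coordinates of the $\xi_i$. The matrix $\Theta=\sum_\ell U_\ell\Pi U_\ell^*$ is positive semi-definite, has entries $\Pi_{ij}\langle\xi_i,\xi_j\rangle$, and has trace $N$. Its range lies in $\mathrm e^{\tau g/2}$ times the image of $H^0(Z,M+\pi^*A)\otimes\mathbb C$, so its rank is at most $(1+\kappa_1)N$. By the Cauchy--Schwarz inequality, $\operatorname{tr}\Theta^2\geqslant N/(1+\kappa_1)$. Therefore
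\[2\theta''(\tau)\leqslant\sum_{i,j}|\Pi_{ij}|^2\big(1-|\langle\xi_i,\xi_j\rangle|^2\big)=N-\operatorname{tr}\Theta^2\leqslant\kappa_1N.\]
It follows that $\theta(t)+\theta(-t)-2\theta(0)\leqslant\kappa_1Nt^2/2$. Keep only the term $I=\{1,\dots,N\}$ in $\theta(t)$ and only its complement in $\theta(-t)$, and use $\theta(0)\leqslant2\ln\sup|\det|+N\ln4$. We obtain
\[t\Delta\leqslant2(\beta+\beta'+\ln4)+\kappa_1t^2/2,\]
which gives \eqref{localeq} with $a=1$ and $c=2$.

\smallskip
\emph{Non-Archimedean case.} Consider the functions
\[g=\ln\max_\ell c_\ell|s_\ell|-\ln\max_\ell c'_\ell|s'_\ell|,\]
where $c_\ell,c'_\ell>0$ and $(s_\ell)$, $(s'_\ell)$ are finite families of forms of the same degree $a$ over $K_\omega$, each without common zero. Their rational multiples form a lattice of functions that contains the constants and separates points, so they are dense. It suffices to treat $g$ itself. Adjoin to $F$ variables $\lambda_\ell,\lambda'_\ell$ with the Gauss norm of radii $c_\ell,c'_\ell$, and put $s=\sum\lambda_\ell s_\ell$ and $s'=\sum\lambda'_\ell s'_\ell$. The vector $u\in(F^\times)^{2N}$ of values of $s/s'$ satisfies $\ln|u_i|=g_i$. The space $U=V+uV$ contains $V$ and $uV$ with the same codimension $q$. As $s'U=s'V+sV$ lies in the image of $H^0(Z,M+a\pi^*A)\otimes F$, we have $q\leqslant\kappa_aN$.

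For a subspace $V'\subseteq F^{2N}$ with a chosen basis, put $\theta_{V'}(w)=\max_I(\ln|\det_I|+w(I))$, the maximum being over the maximal minors of that basis. A change of basis adds a constant. We claim that if $V'\subseteq V''$, then $\theta_{V''}-\theta_{V'}$ is non-decreasing in $w$. We may assume $V''=V'\oplus Fv$, with the basis of $V'$ completed by $v$. Let $\|z\|_w=\max_i|z_i|\mathrm e^{w_i}$. Laplace expansion gives $\theta_{V''}(w)-\theta_{V'}(w)\leqslant\ln\|z\|_w$ for every $z\in v+V'$. Equality holds for the $z$ that vanishes on a set $I$ attaining $\theta_{V'}(w)$, as one sees from the minors $I\cup\{i\}$. The difference is therefore the logarithm of the distance from $v$ to $V'$, which proves the claim.

The functions $R=\theta_U-\theta_V$ and $R'=\theta_U-\theta_{uV}$ are thus non-decreasing, and they increase by $q\tau$ when a constant $\tau$ is added to $w$. So their increments from $w$ to $w+g$ lie in $[q\min g,q\max g]$. Since $\theta_{uV}(w)=\theta_V(w+g)$, we have
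\[\theta_V(w+g)-\theta_V(w)=R(w)-R'(w).\]
The second differences of the sequence $(\theta_V(jg))_{j\in\mathbb Z}$ are therefore at most $\kappa_aN\operatorname{osc}(g)$, where $\operatorname{osc}(g)$ is the oscillation of $g$ on $X_\omega^{\an}$. Summing them gives
\[\theta_V(tg)+\theta_V(-tg)-2\theta_V(0)\leqslant t^2\kappa_aN\operatorname{osc}(g).\]
As in the first case, we conclude that $t\Delta\leqslant\beta+\beta'+t^2\kappa_a\operatorname{osc}(g)$.
\end{proof}

\subsection{Integration over the places}
By a \emph{probability family} we mean a family $\alpha=(\alpha_\omega)$ of probability measures on the spaces $X_\omega^{\an}$ such that $\omega\mapsto\alpha_\omega(f_\omega)$ is measurable for all $f\in\Ca$.

\begin{prop}\label{global}
Let $(\lambda_j)_{j\geqslant1}$ be positive numbers. For each $j$ and each sufficiently large $m$, suppose given a triple, two probability families $\alpha_{j,m},\alpha'_{j,m}$, an integrable function $\beta_{j,m}\geqslant0$, and probability measures $\mu_{j,m,\omega},\mu'_{j,m,\omega}$ on $(Z^N)_\omega^{\an}$. Assume the following.
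\begin{enumerate}[label=\rm(\roman*)]
\item For all $j$ and $a$, the triples satisfy $\limsup_mm\kappa_a\leqslant a\lambda_j$.
\item For almost every $\omega$, one has $\beta(\mu_{j,m,\omega})+\beta(\mu'_{j,m,\omega})\leqslant\beta_{j,m}(\omega)$, and both $\ol\mu_{j,m,\omega}-\alpha_{j,m,\omega}$ and $\ol\mu{}'_{j,m,\omega}-\alpha'_{j,m,\omega}$ tend weakly to $0$ as $m\to\infty$.
\item $\lambda_j\limsup_m\frac1m\int_\Omega\beta_{j,m}\,\mathrm d\nu$ tends to $0$ as $j\to\infty$.
\end{enumerate}
Then, for every $f\in\Ca$,
\[\lim_{j\to\infty}\limsup_{m\to\infty}\int_\Omega\big|\alpha_{j,m,\omega}(f_\omega)-\alpha'_{j,m,\omega}(f_\omega)\big|\dn=0.\]
\end{prop}
\begin{proof}
Let $D_{j,m}(\omega)$ be the integrand. For $T>0$, define the measurable function
\[G_T=\sup_j\,\limsup_m\,\max\{0,\ D_{j,m}-T\lambda_j\beta_{j,m}/m\}.\]
Fix $\omega$ satisfying (ii), and let $g$, $c$, $a$ be as in Proposition \ref{local}. Taking $t=\lceil cm/(T\lambda_j)\rceil$ in \eqref{localeq} and using (i), we get
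\[G_T(\omega)\leqslant2\sup|f_\omega-g|+ac^2/T.\]
Hence $G_T\to0$ almost everywhere as $T\to\infty$. The functions $D_{j,m}$ and $G_T$ are bounded by $2\sup|f_\omega|$, which is dominated by an integrable function. So $\int G_T\,\mathrm d\nu\to0$, and the reverse Fatou lemma gives
\[\limsup_m\int_\Omega D_{j,m}\,\mathrm d\nu\leqslant T\lambda_j\limsup_m\frac1m\int_\Omega\beta_{j,m}\,\mathrm d\nu+\int_\Omega G_T\,\mathrm d\nu.\]
Let $j\to\infty$, and then $T\to\infty$.
\end{proof}

\section{Envelope of a sequence of subvarieties}

\subsection{Existence and uniqueness}

\begin{prop}\label{exist}
Every sequence of subvarieties of $X$ has a subsequence which admits an envelope. Two envelopes of the same sequence agree for large $n$.
\end{prop}
\begin{proof}
Among all subsequences and all choices of subvarieties $Z_n\supseteq Y_n$ of bounded degree and constant dimension $k$, take one with $k$ minimal. Suppose that $(Z_n)$ is not an envelope. Then there are a line bundle $M$ and, for infinitely many $n$, a section of $M$ vanishing on $Y_n$ but not on $Z_n$. Some component of its divisor on $Z_n$ contains $Y_n$. This component has dimension $k-1$ and degree at most $(M\cdot A^{k-1}|_{Z_n})$, which is bounded. This contradicts minimality.

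If $(Z'_n)$ is a second envelope, then $Z'_n$ is cut out set-theoretically by forms of a degree independent of $n$. These forms vanish on $Y_n$, hence on $Z_n$ for large $n$. Thus $Z_n\subseteq Z_n'$, and we conclude by symmetry.
\end{proof}

\subsection{Height of an envelope}
The next result is a form of Zhang's lower bound for the essential minimum which is uniform in bounded degree.

\begin{prop}\label{height}
Let $\ol Q$ be relatively ample on $X$, let $y_n=(Y_n,\ol H_n)$ be polarized subvarieties, and let $(Z_n)$ be an envelope of $(Y_n)$. Then
\[\limsup_nh_{\ol Q}(Z_n)\leqslant\limsup_nh_{\ol Q}(y_n).\]
\end{prop}
\begin{proof}
\emph{Step 1: reduction to quotient metrics.}
For large $b$, the space $E=H^0(X,bQ)$ embeds $X$ in $\mathbb P(E)$. Put $\rho=\dim E$. Changing the Archimedean norms by a factor at most $\rho$, we may assume that $E$ is an adelic vector bundle which is Hermitian on $\Omega_\infty$ \cite[Theorem 4.1.26]{CM1}. Let $\ol Q_b$ be $bQ$ with the quotient metrics.

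By semi-positivity, the local distance between $\ol Q_b$ and $b\ol Q$ is $o(b)$ at each place. By dominated convergence, its integral is also $o(b)$; the domination comes from the sub-additivity in $b$ of the distance for the supremum norms. By (A), this integral bounds the differences between the heights for $\ol Q_b$ and $b\ol Q$, both of the $Z_n$ and of the $y_n$. Since $\ln\rho=O(\ln b)$, it suffices to prove, for fixed $b$, that
\begin{equation}\label{goal}
\limsup_nh_{\ol Q_b}(Z_n)\leqslant\limsup_nh_{\ol Q_b}(y_n)+\sigma,\qquad\sigma=\frac{\nu_\infty}2\sum_{i=1}^{\rho-1}\frac1i.
\end{equation}
Passing to a subsequence which realizes the left side, we may assume that $Z_n\subseteq\mathbb P(E)$ has constant dimension $k$ and constant degree $D$.

\smallskip
\emph{Step 2: Chow forms.}
Let $c(u_0,\dots,u_{k+1})$ be a multi-homogeneous polynomial on $E^{k+2}$ with coefficients in a complete extension of $K_\omega$. If $\omega\in\Omega_\infty$, let $\mathsf m_\omega(c)$ be the mean of $\ln|c|$ on the product of the unit spheres of $E\otimes\mathbb C$. Otherwise, let it be the supremum of $\ln|c|$ on the product of the analytic unit balls; this is a limit of logarithms of Gauss norms. In both cases $\mathsf m_\omega(cc')=\mathsf m_\omega(c)+\mathsf m_\omega(c')$.

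Fix a $K$-basis of $E$. There is an integrable function $C(\omega)$ such that every coefficient $c_\gamma$ of $c$ satisfies
\begin{equation}\label{coef}
\ln|c_\gamma|\leqslant\mathsf m_\omega(c)+C(\omega)\deg c.
\end{equation}
Indeed, the unit ball contains a coordinate polydisc whose radius has integrable logarithm. On $\Omega_\infty$, moreover, the supremum of $\ln|c|$ on the spheres exceeds its mean by at most a constant times $\deg c$ \cite[\S1.4]{BGS}.

Let $\Phi_n(u_0,\dots,u_k)$ be the Chow form of $Z_n$, which has degree $D$ in each $u_i$. The expression of the height by the Chow form \cite[Chapter 4]{CM2} reads
\begin{equation}\label{chow}
h_{\ol Q_b}(Z_n)=\frac1{(k+1)D}\int_\Omega\mathsf m_\omega(\Phi_n)\dn+\sigma.
\end{equation}

\smallskip
\emph{Step 3: a divisibility.}
Fix $m\geqslant D$ and put
\[N'=\binom{m-D+k+1}{k+1},\qquad N=\binom{m+k+1}{k+1}-N'.\]
For $0\leqslant j\leqslant k+1$, there are $N$ monomials $u^\alpha=u_0^{\alpha_0}\cdots u_{k+1}^{\alpha_{k+1}}$ of degree $m$ with $\alpha_j<D$. Let $\mathsf V_j(u;x_1,\dots,x_N)=\det(u^\alpha(x_i))$ be their Vandermonde determinant. It is a polynomial of degree $mN$ in $u$, whose coefficients are sections of $(mbQ)^{\boxtimes N}$.

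Let $u$ be general over $\ol K$. By Bertini's theorem, a general fibre of $(u_0:\dots:u_k):Z_{n,\ol K}\to\mathbb P^k$ consists of $D$ points, which are separated by $u_{k+1}/u_0$. Hence the monomials with $\alpha_{k+1}<D$ are linearly independent on $Z_{n,\ol K}$. For large $n$, the envelope property shows that they are independent on $Y_{n,\ol K}$ as well. So $\mathsf V_{k+1}\neq0$ on some irreducible component $W$ of $Y_n^N$. We claim that, on $W$,
\begin{equation}\label{div}
\mathsf V_{k+1}(u;\boldsymbol x)=\Phi_n(u_0,\dots,u_k)^{N'}\,c(u;\boldsymbol x)
\end{equation}
for a non-zero polynomial $c$ in $u$ with coefficients in $H^0(W,(mbQ)^{\boxtimes N})$.

Write $\Phi_n=\Psi(u_0\wedge\dots\wedge u_k)$, where $\Psi$ is a form of degree $D$ in the Pl\"ucker coordinates. In new variables $t_0,\dots,t_{k+1}$, put
\[P(u;t)=\Psi\Big(\sum_{j=0}^{k+1}(-1)^jt_j\;u_0\wedge\dots\wedge\widehat{u_j}\wedge\dots\wedge u_{k+1}\Big).\]
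The coefficient of $t_j^D$ in $P$ is $\pm\Phi^{(j)}$, where $\Phi^{(j)}$ is $\Phi_n$ evaluated with $u_j$ omitted. If $x\in Z_n$ and $t_j=u_j(x)$, the argument of $\Psi$ is a wedge of $k+1$ linear forms vanishing at $x$, so $P=0$.

Work over the field $K(W)(u)$. Evaluation at the points $(u_j(x_i))_j$, $1\leqslant i\leqslant N$, has rank $N$ on the forms of degree $m$ in $t$. Its kernel is therefore exactly the $N'$-dimensional space of multiples of $P$. Consequently, the maximal minors of the evaluation matrix are proportional, up to signs, to the complementary minors of the matrix of multiplication by $P$. The minor of the latter on the monomials divisible by $t_j^D$ is triangular, and equals $\pm(\Phi^{(j)})^{N'}$. Thus
\[\mathsf V_{k+1}\cdot(\Phi^{(0)})^{N'}=\pm\mathsf V_0\cdot(\Phi^{(k+1)})^{N'}.\]
The absolutely irreducible factors of $\Phi^{(k+1)}=\Phi_n(u_0,\dots,u_k)$ are the Chow forms of the geometric components of $Z_n$. Each involves $u_0$, whereas $\Phi^{(0)}$ does not. Hence $\Phi_n^{N'}$ divides $\mathsf V_{k+1}$ in $K(W)[u]$. As $\Phi_n$ is defined over $K$, the coefficients of the quotient are $K$-linear combinations of those of $\mathsf V_{k+1}$. This proves \eqref{div}.

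\smallskip
\emph{Step 4: conclusion.}
Choose a non-zero coefficient $c_\gamma$ of $c$. For $u$ in the unit balls one has $|u_j(x)|\leqslant1$ everywhere. So $\mathsf m_\omega(\mathsf V_{k+1}(\cdot\,;\boldsymbol x))$ is at most $\frac N2\ln N$ on $\Omega_\infty$, and at most $0$ elsewhere. By \eqref{coef} and \eqref{div}, at every point of $W_\omega^{\an}$,
\[\ln|c_\gamma|\leqslant-N'\mathsf m_\omega(\Phi_n)+C(\omega)\deg c+\mathbf 1_{\Omega_\infty}(\omega)\frac N2\ln N.\]
Lemma \ref{product}, applied to $c_\gamma$ and the tuple $(y_n,\dots,y_n)$, yields
\[\frac{N'}{mN}\int_\Omega\mathsf m_\omega(\Phi_n)\dn\leqslant h_{\ol Q_b}(y_n)+\frac{\deg c}{mN}\int_\Omega C\,\mathrm d\nu+\frac{\nu_\infty\ln N}{2m}.\]
Here $\deg c=mN-(k+1)DN'$. As $m\to\infty$, we have $N\sim Dm^k/k!$ and $N'\sim m^{k+1}/(k+1)!$. Hence $N'/(mN)\to1/((k+1)D)$ and $\deg c/(mN)\to0$. Letting $n\to\infty$ and then $m\to\infty$, we deduce \eqref{goal} from \eqref{chow}.
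\end{proof}

The field $K$ has the \emph{Northcott property} if, for every $B$, only finitely many $a\in K$ satisfy $\int_\Omega\ln\max\{1,|a|_\omega\}\dn\leqslant B$.

\begin{coro}\label{northcott}
Assume that $K$ has the Northcott property. If $(Y_n)$ is generic and $h_{\ol A}(y_n)$ is bounded from above, then $(Y_n)$ is strongly generic.
\end{coro}
\begin{proof}
Take any subsequence with an envelope $(Z_n)$. By Proposition \ref{height}, \eqref{chow} and \eqref{coef}, the Chow forms of the $Z_n$ have bounded degree and bounded projective height. So there are only finitely many distinct $Z_n$, and genericity forces $Z_n=X$ for large $n$. By Proposition \ref{exist}, every subsequence thus has a strongly generic subsequence, which proves the assertion.
\end{proof}

\section{Equidistribution theorem}

In this section we prove Theorem \ref{main}. It suffices to show that every subsequence has a further subsequence satisfying the conclusions, so we may assume that $k=\dim Z_n$ is constant. Neither $Y_n$ nor $Z_n$ lies in the augmented base locus, so $L$ is big on both. We polarize them by $\ol L$ and obtain $y_n$ and $z_n$. For $j\geqslant1$ put
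\[\ol Q_j=j\ol L+\ol A,\]
which is nef and relatively ample. The constants $C_i$ below depend neither on $j$ nor on $n$. Since the $Z_n$ have bounded degree and $(L^k|_{Z_n})\geqslant1$, we have
\begin{equation}\label{degrees}
j^k\leqslant(Q_j^k|_{Z_n})\leqslant C_1j^k,\qquad(Q_j^{k-1}\cdot A|_{Z_n})\leqslant C_1j^{k-1}.
\end{equation}
Here we may assume $k\geqslant1$, because $k=0$ gives $Y_n=Z_n$.

\subsection{The envelope is small}
For large $b$, the augmented base locus of $L$ is the stable base locus of $bL-A$. By Corollary \ref{bound}, $h_{\ol A}(y_n)$ is bounded from above. As $h_{\ol L}(y_n)\to0$, we get
\begin{equation}\label{hy}
\limsup_nh_{\ol Q_j}(y_n)\leqslant C_2.
\end{equation}
Proposition \ref{height} gives $\limsup_nh_{\ol Q_j}(Z_n)\leqslant C_2$. By (C),
\[j^k(\ol Q_j\cdot\ol L^k|_{Z_n})_S\leqslant(\ol Q_j^{k+1}|_{Z_n})_S=(k+1)(Q_j^k|_{Z_n})\,h_{\ol Q_j}(Z_n).\]
Together with \eqref{degrees}, this yields
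\begin{equation}\label{hz}
\limsup_nh_{\ol Q_j}(z_n)\leqslant C_3.
\end{equation}
Since $0\leqslant j\,h_{\ol L}(z_n)\leqslant h_{\ol Q_j}(z_n)$ for every $j$, we conclude that $h_{\ol L}(Z_n)\to0$.

\subsection{Comparison of the measures}
Suppose that \eqref{strong} fails for some $f$. After extraction, the integral in \eqref{strong} is at least some $\varepsilon>0$ for all $n$.

The schemes $Z_{n,\ol K}$ are reduced, equidimensional and of bounded degree, so they belong to a bounded family \cite{Kle}. After a further extraction, the polynomial $\chi(Z_n,pL+qA)$ in $(p,q)$ is independent of $n$. Moreover, for given $j$ and $a$, there is a bound on $m$, independent of $n$, beyond which the restriction map
\[H^0(X,mQ_j)\longrightarrow H^0(Z_n,mQ_j)\]
is surjective and $mQ_j$, $mQ_j+aA$ have no higher cohomology on $Z_n$.

For each $j$ and each large $m$, choose $n=n(j,m)\geqslant m$ so large that every section of $mQ_j$ vanishing on $Y_n$ vanishes on $Z_n$. Consider the triple formed by $Z_n$, its inclusion in $X$ and $m\ol Q_j$. Comparing Hilbert polynomials and using \eqref{degrees}, we find
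\[\lim_{m\to\infty}m\kappa_a=a\lambda_j,\qquad\lambda_j=\frac{k\,(Q_j^{k-1}\cdot A|_{Z_n})}{(Q_j^k|_{Z_n})}\leqslant\frac{kC_1}j.\]

The space $H^0(Z_n,mQ_j)$ injects into $H^0(Y_n,mQ_j)$. Hence the constant tuples $\boldsymbol y=(y_n,\dots,y_n)$ and $\boldsymbol z=(z_n,\dots,z_n)$ are both independent. Put $\beta_{j,m}=\beta_{\boldsymbol y}+\beta_{\boldsymbol z}$. Restriction to $Z_n$ is surjective and does not increase norms, so
\[\widehat\mu(H^0(Z_n,mQ_j))\geqslant\widehat\mu_{\min}(H^0(X,mQ_j))\geqslant-o(m)\]
by (C). Since $N=O(m^k)$, the inequalities \eqref{defect}, \eqref{hy} and \eqref{hz} give
\[\limsup_m\frac1m\int_\Omega\beta_{j,m}\,\mathrm d\nu\leqslant C_2+C_3.\]
As $\lambda_j\to0$, Proposition \ref{global} applies to the measures $\mu_{\boldsymbol y,\omega}$, $\mu_{\boldsymbol z,\omega}$ and the families $\alpha_{j,m}=\delta_{y_n}$, $\alpha'_{j,m}=\delta_{z_n}$. Its conclusion contradicts the lower bound $\varepsilon$. Theorem \ref{main} is proved. \qed

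\section{Generic sequences}

\subsection{A criterion by approximation}
Let $(y_n)$ be a generic sequence of polarized subvarieties, and let $\pi:X'\to X$ be a birational morphism from an integral projective scheme. For large $n$, we identify $y_n$ with its strict transform, polarized by pull-back. By (B), this is compatible with heights and measures.

Strong genericity is also preserved. Indeed, for a line bundle $M$ on $X'$, the sheaf $\pi_*M$ is torsion-free of rank one. It therefore embeds in a multiple of $A$, isomorphically over a dense open set.

\begin{theo}\label{approx}
Let $(y_n)$ be a generic sequence of polarized subvarieties of $X$. For each $j\geqslant1$, let $\pi_j:X_j\to X$ be a birational morphism as above, let $\ol Q_j$ be relatively nef on $X_j$ with $Q_j$ big, and let $\gamma_j\geqslant0$ be a real number such that
\[\limsup_nh_{\ol Q_j}(y_n)\leqslant h_{\ol Q_j}(X_j)+\gamma_j.\]
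Put $\lambda_j=d\,(Q_j^{d-1}\cdot\pi_j^*A)/(Q_j^d)$ and $\delta_{j,\omega}=\pi_{j*}\delta_{\ol Q_j,X_j,\omega}$. If $\lambda_j\gamma_j\to0$, then for every $f\in\Ca$,
\[\lim_{j\to\infty}\limsup_{n\to\infty}\Big|\int_\Omega\big(\delta_{y_n,\omega}(f_\omega)-\delta_{j,\omega}(f_\omega)\big)\dn\Big|=0.\]
If the sequence is strongly generic, the same holds with the absolute value inside the integral.
\end{theo}

In particular, the functions $\omega\mapsto\delta_{y_n,\omega}(f_\omega)$ form a Cauchy sequence in $L^1(\nu)$ in the strongly generic case.

\begin{proof}
In characteristic $0$, we replace $X_j$ by a resolution of singularities. Next, let $\ol G$ be relatively ample on $X_j$. As $Q_j$ is big and the sequence is generic, Corollary \ref{bound} shows that $h_{\ol G}(y_n)$ is bounded from above. Replace $\ol Q_j$ by $b\ol Q_j+\ol G$. As $b\to\infty$, the new $\lambda_j$ is $(\lambda_j+o(1))/b$, and the new $\gamma_j$ can be taken to be $b(\gamma_j+o(1))$. By multilinearity and positivity of mixed measures, $\delta_{j,\omega}$ changes by $O(1/b)$ in total variation, uniformly in $\omega$. Choosing $b$ large for each $j$, we may thus assume that $\ol Q_j$ is relatively ample.

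Consider the triples $(X_j,\pi_j,m\ol Q_j)$. By Serre vanishing and the Riemann--Roch theorem, $m\kappa_a\to a\lambda_j$. Let $\mu'_{j,m,\omega}$ be the Dirac mass at a point where $|\det|$ is maximal, so that its defect is $0$. We use the equidistribution of Fekete configurations: for a continuous semi-positive metric on an ample line bundle, their empirical measures converge to the normalized Monge--Amp\`ere measure. This is \cite{BBW} on complex manifolds, applied to each connected component, and \cite[Corollary D]{BGM} over any non-Archimedean field. Hence $\ol\mu{}'_{j,m,\omega}\to\delta_{j,\omega}$ for every $\omega$. We take $\alpha'_{j,m}=\delta_j$.

Fix $f$ and $j$. For the first assertion, choose a subsequence along which the integral converges to a number $\ell_j$ whose absolute value is the upper limit in question. The members of this subsequence of index at least $m$ have a Zariski dense union. So evaluation at their geometric points spans the dual of $H^0(X_j,mQ_j)\otimes\ol K$, and we can choose an independent tuple $\boldsymbol y$ among them.

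For the second assertion, choose instead a subsequence along which the integral of the absolute value tends to its upper limit $\ell_j$. Let $\boldsymbol y$ be the constant tuple on a member of index at least $m$. By strong genericity, it is independent if the index is large enough.

In both cases put $\mu_{j,m,\omega}=\mu_{\boldsymbol y,\omega}$, $\alpha_{j,m,\omega}=\ol\mu_{\boldsymbol y,\omega}$ and $\beta_{j,m}=\beta_{\boldsymbol y}$. By \eqref{defect} and (D), we have $\limsup_m\frac1m\int\beta_{j,m}\,\mathrm d\nu\leqslant\gamma_j$. By construction,
\[|\ell_j|\leqslant\limsup_m\int_\Omega\big|\alpha_{j,m,\omega}(f_\omega)-\delta_{j,\omega}(f_\omega)\big|\dn.\]
Proposition \ref{global} now shows that $\ell_j\to0$.
\end{proof}

\begin{rema}
Over a number field, Balla\"y and Sombra \cite[Theorem 2]{BS} assume that an adelic divisor $\ol D$ has semi-positive approximations $\ol Q_j$ for which $\mu^{\mathrm{ess}}(\ol D)-\mu^{\mathrm{abs}}(\ol Q_j)$ is negligible compared with the inradius of $Q_j$. For a generic $\ol D$-small sequence of points, this difference is an admissible $\gamma_j$, while $\lambda_j$ is at most a constant divided by the inradius. So Theorem \ref{approx} contains their criterion for divisors with rational coefficients.
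\end{rema}

\subsection{Proof of Theorem \ref{generic}}
If the $Y_n$ are closed points, polarize them by $\ol A$. Otherwise polarize them by $\ol L$, which is big on $Y_n$ for large $n$; then $h_{\ol L}(y_n)=(\dim Y_n+1)h_{\ol L}(Y_n)\to0$. In both cases $\delta_{y_n,\omega}=\delta_{\ol L,Y_n,\omega}$ and $h_{\ol L}(y_n)\to h_{\ol L}(X)$.

Apply Theorem \ref{approx} with $X_j=X$, $\ol Q_j=\ol L$ and $\gamma_j=0$. Replacing $f$ by $\mathbf 1_{\Omega'}f$, we obtain (1). The second assertion of that theorem gives the convergence in (2). The claim on the Northcott property follows from Corollaries \ref{bound} and \ref{northcott}.

To prove (3), suppose that along a subsequence there are non-zero sections $s_n$ of a fixed line bundle $M$ with $s_n|_{Y_n}=0$. By Lemma \ref{ae}, after extraction there is an Archimedean place $\omega$ at which $\delta_{\ol L,Y_n,\omega}\to\delta_{\ol L,X,\omega}$. Rescaling in $H^0(X,M)\otimes K_\omega$ and extracting again, we may assume that $s_n$ converges to a non-zero section $s$. Then
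\[\delta_{\ol L,X,\omega}(|s|)=\lim_n\delta_{\ol L,Y_n,\omega}(|s_n|)=0.\]
However, $\delta_{\ol L,X,\omega}$ gives positive mass to each irreducible component of $X_\omega$. It gives no mass to nowhere dense analytic subsets, being bounded by a multiple of the Monge--Amp\`ere measure of a continuous semi-positive metric. Hence $s=0$, a contradiction. \qed

\subsection{On the hypotheses}

\begin{exem}\label{counter}
The hypothesis made in positive dimension in Theorem \ref{generic} cannot be dropped, even for part (1). Take $K=\mathbb Q$, $X=\mathbb P^2$ and $L=\mathcal O(1)$. Use the standard metrics at the finite places, and at infinity the semi-positive metric
\[|s|(x)=\frac{|s(x)|}{\max\{|x_0|,\ |x_1|/8,\ |x_2|\}}.\]
By (A), the space $\mathbb P^k$ with an Archimedean metric given by $\max_ic_i|x_i|$ has normalized height $\frac1{k+1}\sum_i\ln c_i$. Thus $h_{\ol L}(X)=-\ln2$.

Let $Y_n$ be the integral curve over $\mathbb Q$ whose geometric components are the lines $x_2=2\zeta x_0$, with $\zeta$ of order $n$. The sequence $(Y_n)$ is generic. On each of these lines the metric is standard at the finite places, and is given by $\max\{2|x_0|,|x_1|/8\}$ at infinity. Hence
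\[h_{\ol L}(Y_n)=\tfrac12(\ln2-\ln8)=h_{\ol L}(X).\]
But $\delta_{\ol L,Y_n,\infty}$ is carried by the torus $2|x_0|=|x_1|/8=|x_2|$, whereas $\delta_{\ol L,X,\infty}$ is carried by the disjoint torus $|x_0|=|x_1|/8=|x_2|$. So \eqref{weak} fails.

The proof in \cite{CM4} uses the lower bound $\liminf_nh_{\ol L}(Y_n)\geqslant h_{\ol L}(X)$ for generic sequences. This holds for closed points. It fails here for the curves $x_2=\zeta x_0$, which have height $-\frac32\ln2$.
\end{exem}

\begin{rema}
Part (3) of Theorem \ref{generic} does need Archimedean places. Let $K=\ol{\mathbb Q}(t)$, with the places that are trivial on $\ol{\mathbb Q}$, and take the Weil height on $\mathbb P^1$. A sequence of distinct constant points converges to the Gauss point at every place, so it satisfies \eqref{strong} with $Z_n=\mathbb P^1$. These points are rational over $K$, so the sequence is not strongly generic.
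\end{rema}

\end{document}
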